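\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{mainA}{Theorem \ref{Seven}}
\newtheorem*{mainB}{Corollary \ref{LargeCliques}}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\newcommand{\fancy}[1]{\mathcal{#1}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\title{Reed's conjectures for degree seven and for large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every graph with $\chi \geq \Delta = 7$ contains $K_5$. This is a new case of Reed's conjecture $\chi \leq \ceil{\frac{\Delta+1+\omega}{2}}$. Together with the recent proof of the Borodin--Kostochka conjecture, it shows that $\chi \geq \Delta$ forces $\omega \geq \Delta - 2$ whenever $\Delta \notin \{5,6,8\}$. We also prove Reed's second conjecture, $\chi \leq \frac23(\Delta+1) + \frac13\omega$, for all graphs with $\omega > \frac23(\Delta+1)$, with no assumption that $\Delta$ is large.
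\end{abstract}
\maketitle

\section{Introduction}
All graphs are finite and simple. We write $\chi$, $\Delta$ and $\omega$ for the chromatic number, maximum degree and clique number, and $\card{G}$ for the number of vertices of $G$. A graph is \emph{vertex critical} if deleting any vertex lowers its chromatic number.

Brooks \cite{brooks} showed that a graph with $\chi > \Delta \geq 3$ contains $K_{\Delta+1}$. Rabern \cite{rabern} used the partition method of Lov\'asz \cite{lovasz}, Catlin \cite{catlin} and Mozhan \cite{mozhan} to study the critical graphs just below this bound, under a restriction on the cliques among their vertices of high degree. For $\chi = \Delta \geq 9$ no such restriction is needed, as Borodin and Kostochka \cite{bk} conjectured in 1977.

\begin{thm}[Wang \cite{wang} 2026; see also Rabern and Vlessis \cite{rv}]\label{BK}
Every graph with $\chi \geq \Delta \geq 9$ contains $K_\Delta$.
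\end{thm}

Theorem \ref{BK} fails for smaller $\Delta$. Two conjectures of Reed say what should be true for every $\Delta$.

\begin{conj}[Reed \cite{reed} 1998]\label{ReedOne}
Every graph satisfies $\chi \leq \ceil{\frac{\Delta + 1 + \omega}{2}}$.
\end{conj}

\begin{conj}[Reed \cite{reed} 1998]\label{ReedTwo}
Every graph with $\Delta \geq 3$ satisfies $\chi \leq \frac23(\Delta+1) + \frac13\omega$.
\end{conj}

Both predict that $\chi \geq \Delta$ forces $\omega \geq \Delta - 2$. Cranston and Rabern \cite{cr} obtained $\omega \geq \Delta - 3$ for $\Delta \geq 13$, and Theorem \ref{BK} now settles the prediction for $\Delta \geq 9$. It is trivial for $\Delta \leq 4$, which leaves $5 \leq \Delta \leq 8$. For $\Delta = 7$, Borodin and Kostochka \cite{bk} found a $K_4$. The work closest to ours is that of Murff and Arsiwalla, whose results include the following.

\begin{thm}[Murff and Arsiwalla \cite{ma}]\label{MA}
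Every graph satisfies $\chi \leq \ceil{\frac23\left(\Delta + \ceil{\frac{5\omega}{8}}\right)}$. If $\omega \geq \frac56(\Delta+1)$, then $\chi \leq \ceil{\frac23\left(\Delta + \ceil{\frac{\omega}{2}}\right)}$.
\end{thm}

For even $\omega$, the second bound is that of Conjecture \ref{ReedTwo}. For $\Delta = 7$ and $\omega = 4$, the first bound gives only $\chi \leq 7$. Our main result supplies the missing color.

\begin{mainA}
Every graph with $\Delta \leq 7$ and no $K_5$ is $6$-colorable.
\end{mainA}

Six colors may be needed. The circulant on $\mathbb{Z}_{13}$ with differences $\pm1, \pm5$ is triangle-free and has independence number four \cite{gg}. Deleting two nonadjacent vertices from its complement leaves a graph on $11$ vertices with $\Delta \leq 7$, $\omega \leq 4$ and $\chi \geq 6$. Our second result widens the range in which Conjecture \ref{ReedTwo} is known.

\begin{mainB}
Every graph with $\omega > \frac23(\Delta+1)$ satisfies $\chi \leq \frac23(\Delta+1) + \frac13\omega$.
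\end{mainB}

These results fall short of both conjectures in general. In particular, we do not settle the case $\chi = \Delta$ for $\Delta \in \{5,6,8\}$.

The proofs start from the construction in \cite{ma}, which groups the colors in pairs and produces either a large clique or a large clique blow-up of an odd cycle. Lemmas \ref{Rotate}--\ref{Heavy} are from that paper, and we prove them again because we need their details. The loss in Theorem \ref{MA} comes from the blow-ups, which are bounded there using only their degrees and cliques. What is new here is to determine which pairs of colors the vertices of a blow-up can receive (Lemmas \ref{Extra}--\ref{Chase}). For $\Delta = 7$ this leads to a parity contradiction around the cycle.

\section{Partitioning}\label{Part}
Throughout this section $s, t \geq 1$ are integers, $k = s+t$, and $G$ is a vertex critical graph with
\[\chi(G) = 2k+1, \qquad \Delta(G) \leq 2t+3s, \qquad \omega(G) \leq 2t.\]

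A \emph{state} consists of a vertex $v$, the \emph{hole}, and a proper coloring of $G - v$ with the colors $1, \ldots, 2k$. For $1 \leq i \leq k$, its \emph{part} $V_i$ is the set of vertices colored $2i-1$ or $2i$. A state is \emph{optimal} if it minimizes the number of vertices of even color and, subject to that, the total number of edges inside the parts.

The hole has a neighbor of every color, so it has at least two neighbors in every part. A part is \emph{tight} if it contains exactly two neighbors of the hole, and \emph{loose} otherwise. Since $d(v) \leq 2k+s$, at most $s$ parts are loose, and together they contain at most $3s$ neighbors of $v$. At least $t$ parts are tight.

A \emph{cell} is a component of some $G[V_i]$ in which the two colors occur equally often. To \emph{flip} a cell is to interchange its two colors. This preserves the parts and preserves optimality.

\begin{lem}[\cite{ma}]\label{Rotate}
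Let $V_i$ be tight in an optimal state with hole $v$. Then the component $C$ of $G[V_i + v]$ containing $v$ is an odd cycle. For each $y \in C$ there is an optimal state with hole $y$ that has $C - y$ in $V_i$ and agrees with the given state outside $C$.
\end{lem}
\begin{proof}
The two neighbors of $v$ in $V_i$ have different colors. Let $u$ be one of them, and let $d$ be its degree in $G[V_i + v]$. Give $v$ the color of $u$ and uncolor $u$. The sizes of the color classes are unchanged, and the number of edges inside parts changes by $2 - d$. As $u$ is now the hole, $d \geq 2$. By optimality $d = 2$, so the new state is optimal and its $i$th part is tight. Repeating this, we can make any vertex of $C$ the hole, and $C$ is $2$-regular. If $C$ were even, we could color it with $2i-1$ and $2i$ and so color $G$.
\end{proof}

We call this operation \emph{rotating} $C$. The path $C - v$ is a cell, and we call it a \emph{target} of the state. Its ends are the two neighbors of $v$ in $V_i$.

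\begin{lem}[\cite{ma}]\label{Transfer}
In an optimal state, let $y$ lie in a cell of $V_i$, and let $j \neq i$. If all neighbors of $y$ in $V_j$ lie in cells, then some cell of $V_j$ contains two of them.
\end{lem}
\begin{proof}
Otherwise, flip cells of $V_j$ so that no neighbor of $y$ has color $2j-1$, and flip the cell of $y$ if necessary so that $y$ has color $2i$. Recoloring $y$ with $2j-1$ reduces the number of vertices of even color.
\end{proof}

We now build a set $R$ of vertices, an optimal state $\sigma_y$ with hole $y$ for each $y \in R$, and a family $\fancy{C}$ of induced odd cycles. Start with any optimal state, let $R$ consist of its hole, and let $\fancy{C}$ be empty. Process the vertices of $R$ in the order in which they were added. To process $x$, do the following for each target $P$ of $\sigma_x$ that is disjoint from $R$. Add the cycle $C = P + x$ to $\fancy{C}$, add the vertices of $P$ to $R$, and for $y \in P$ let $\sigma_y$ be obtained from $\sigma_x$ by rotating $C$. We say that $x$ \emph{creates} $C$, and that $C$ \emph{belongs} to the part containing $P$.

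Each new cycle meets the previous set $R$ in one vertex. So two cycles of $\fancy{C}$ share at most one vertex, and
\begin{equation}\label{Size}
\card{R} = 1 + \sum_{C \in \fancy{C}} (\card{C} - 1).
\end{equation}
Moreover, for $y \in R$ and $C \in \fancy{C}$, there is a unique vertex $p_C(y)$ of $C$ nearest to $y$ in the union of the cycles. A rotation alters only one component of one part. Hence, by induction, the following hold at every stage.
\begin{enumerate}
\item[(a)] In $\sigma_y$, each $C - p_C(y)$ is a cell of the part to which $C$ belongs, and these cells partition $R - y$. The other components of the parts avoid $R$ and do not depend on $y$.
\item[(b)] For each $C \in \fancy{C}$, the states $\sigma_y$ with $y \in C$ agree outside $C$.
\end{enumerate}
Once $y$ has been processed, every target of $\sigma_y$ meets $R$, and so is one of the cells $C - p_C(y)$. When the construction has ended, put
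\[L(C) = \{ y \in R \mid C - p_C(y) \text{ is a target of } \sigma_y \}.\]
Then $C \subseteq L(C)$. We call a vertex $y \in L(C) - C$ a \emph{twin} of $p_C(y)$ on $C$.

Let $y$ be a twin on $C$, and let $C$ belong to $V_j$. In $\sigma_y$, all neighbors of $y$ in $V_j$ lie on $C - p_C(y)$. If $C' \neq C$ belongs to $V_j$, then $y$ has no neighbor on $C' - p_{C'}(y)$, and so has at most one on $C'$. By (a), we obtain the following.
\begin{enumerate}
\item[(c)] For $z \in R - y$, all neighbors of $y$ in the part $V_j$ of $\sigma_z$ lie in cells, and no cell of $V_j$ other than $C - p_C(z)$ contains two of them.
\end{enumerate}

\begin{lem}[\cite{ma}]\label{BlowUp}
Let $y, y' \in L(C)$ be distinct. If $p_C(y)$ and $p_C(y')$ are equal or adjacent, then $y$ and $y'$ are adjacent.
\end{lem}
\begin{proof}
We may assume that $y \notin C$. Write $p = p_C$, let $C$ belong to $V_j$, and let $z \in R - y$. In $\sigma_z$ the vertex $y$ lies in a cell, by (a). This cell is not in $V_j$, because $y$ has a neighbor in the component $C - p(z)$ but does not lie in it. By (c) and Lemma \ref{Transfer}, $y$ has two neighbors in $C - p(z)$. If $z \in L(C)$ and we rotate the cycle $C - p(z) + z$, then the same argument gives $y$ two neighbors in the resulting cell.

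Taking $z$ to be an end of $C - p(y)$ shows that $y$ is adjacent to $p(y)$. So the neighbors of $y$ on $C$ are $p(y)$ and the two vertices next to it. This settles the case $y' \in C$. If $y' \notin C$, then $y$ has exactly two neighbors in $C - p(y')$. Take $z = y'$ and rotate so that one of them becomes the hole. Since $y$ still has two neighbors in the cell, it is adjacent to $y'$.
\end{proof}

\begin{lem}[\cite{ma}]\label{Heavy}
Some $C \in \fancy{C}$ has $\card{C} \geq 5$ and $\card{L(C)} > t(\card{C} - 1)$.
\end{lem}
\begin{proof}
Every $\sigma_y$ has at least $t$ targets, so $\sum_{C \in \fancy{C}} \card{L(C)} \geq t\card{R}$. By \eqref{Size}, some $C$ has $\card{L(C)} > t(\card{C}-1)$. If $C$ were a triangle, then $L(C)$ would be a clique on more than $2t$ vertices, by Lemma \ref{BlowUp}.
\end{proof}

Fix such a cycle $C = a_0a_1 \cdots a_{h-1}$, with indices modulo $h$, where $a_0$ is the vertex that created $C$. Let $C$ belong to $V_j$. From now on, twins are twins on $C$, and $n_i$ denotes the number of twins of $a_i$. By Lemmas \ref{BlowUp} and \ref{Heavy},
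\begin{equation}\label{Counts}
n_i + n_{i+1} \leq 2t - 2 \quad \text{for all } i, \qquad h + \sum_i n_i > t(h-1).
\end{equation}

By (b), the states $\sigma_{a_0}, \ldots, \sigma_{a_{h-1}}$ agree outside $C$. Whenever we say that a vertex outside $C$ lies in a part or a cell, we refer to this common coloring. A part is \emph{tight at} $a_l$ if it is tight in $\sigma_{a_l}$. Thus $V_j$ is tight at every $a_l$.

The function $p_C$ is constant on each cycle $C' \in \fancy{C} - \{C\}$. If its value there is $a_i$, we say that $C'$ and its cell are on \emph{side} $i$. A twin of $a_i$ lies in a cell on side $i$. It does not lie in $V_j$, since it has neighbors on $C$. In particular, twins of $a_i$ and twins of $a_{i+1}$ are adjacent and lie in different cells, so they lie in different parts.

The next three lemmas concern a twin of $a_i$ whose part is tight at $a_{i-1}$ or at $a_{i+1}$. Such a twin is an end of the corresponding target.

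\begin{lem}\label{Extra}
Let $l = i \pm 1$, and let $y$ be a twin of $a_i$ whose part is tight at $a_l$. Let $C' - x$ be the cell containing $y$, where $C' \in \fancy{C}$. Then $y$ has a neighbor in $V_j - C$, and $x \neq a_i$.
\end{lem}
\begin{proof}
By symmetry, assume that $l = i+1$. In $\sigma_{a_{i+1}}$, rotate the cycle $C' - x + a_{i+1}$ so that $y$ becomes the hole. The new state is optimal and still has $C - a_{i+1}$ as a cell. The neighbors of $y$ on this path are $a_i$ and $a_{i-1}$. Since $h \geq 5$, the vertex $a_{i-1}$ is not an end of the path. So $V_j$ is not tight, by Lemma \ref{Rotate}, and $y$ has a neighbor in $V_j - C$.

Suppose that $x = a_i$. Then $y$ and $a_i$ both lie on $C'$, which does not belong to $V_j$. By (b), $\sigma_y$ and $\sigma_{a_i}$ have the same part $V_j$. But in $\sigma_y$, all neighbors of $y$ in $V_j$ lie on $C$, a contradiction.
\end{proof}

\begin{lem}\label{Loose}
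If $i \neq 0$, then every twin of $a_i$ lies in a part that is loose at both $a_{i-1}$ and $a_{i+1}$.
\end{lem}
\begin{proof}
Suppose that a twin of $a_i$ lies in a target $C' - x$ of $\sigma_{a_l}$, where $l = i \pm 1$. Then $C'$ had been created by the time the processing of $a_l$ ended. Also, $C'$ is on side $i$, so the vertex $z$ that created it has $p_C(z) = a_i$. Since $i \neq 0$, every such $z$ other than $a_i$ was added to $R$ after all of $a_0, \ldots, a_{h-1}$, and so was processed after $a_l$. Hence $a_i$ created $C'$. Then $x = p_{C'}(a_l) = a_i$, contrary to Lemma \ref{Extra}.
\end{proof}

\begin{lem}\label{Chase}
Let $y$ be a twin of $a_i$ whose part is tight at $a_{i+1}$. In every state obtained from $\sigma_{a_{i-1}}$ by flips, the color of $y$ appears on a second neighbor of $a_{i-1}$. The same holds with $a_{i-1}$ and $a_{i+1}$ interchanged.
\end{lem}
\begin{proof}
Suppose not. Give $a_{i-1}$ the color of $y$ and uncolor $y$. The neighbors of $y$ in $C - a_{i-1}$ are $a_i$ and $a_{i+1}$, and they have different colors. By (c), we can flip the other cells of $V_j$ so that all remaining neighbors of $y$ in $V_j$ have the color of $a_i$. Now give $y$ the color of $a_{i+1}$ and uncolor $a_{i+1}$.

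The hole $a_{i+1}$ had two neighbors in the part that contained $y$. That part has lost $y$ and gained $a_{i-1}$, which is not adjacent to $a_{i+1}$. So one of its two colors is missing at $a_{i+1}$, and we can color $G$, a contradiction.
\end{proof}

\section{Coloring}
A graph with $\chi > 2k$ has a vertex critical induced subgraph with $\chi = 2k+1$. So in proving the next two theorems we may assume that $G$ is as in Section \ref{Part}, and we keep the notation introduced there.

\begin{thm}\label{Even}
Let $s \geq 1$ and $2t \geq 5s+3$. Every graph with $\Delta \leq 2t+3s$ and $\omega \leq 2t$ is $(2t+2s)$-colorable.
\end{thm}
\begin{proof}
Let $i \neq 0$. By Lemma \ref{Loose}, the twins of $a_i$ lie in the parts that are loose at $a_{i+1}$, of which there are at most $s$. These twins form a clique and each part is bipartite, so $n_i \leq 2s$. Similarly, the twins of $a_2$ and of $a_4$ are neighbors of $a_3$ in parts that are loose at $a_3$, so $n_2 + n_4 \leq 3s$. Finally, $n_0 + n_1 \leq 2t-2$ by \eqref{Counts}. Since $2s+1 \leq t$, we get
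\begin{align*}
h + \sum_i n_i &\leq 2t + (3s+2) + (h-4)(2s+1)\\
&= 2t + (5s+3) + (h-5)(2s+1) \leq t(h-1),
\end{align*}
contrary to \eqref{Counts}.
\end{proof}

To handle odd clique numbers we use a theorem of King \cite{king}: every graph with $\omega > \frac23(\Delta+1)$ has an independent set that meets every maximum clique. We also use the fact that deleting a maximal independent set lowers the degree of every remaining vertex.

\begin{cor}\label{AnyParity}
Let $s \geq 0$ and $w \geq 6s+3$ be integers. Every graph with $\Delta \leq w + 3s$ and $\omega \leq w$ is $(w+2s)$-colorable.
\end{cor}
\begin{proof}
For $s = 0$ this is Brooks' theorem, so let $s \geq 1$. If $w$ is even, apply Theorem \ref{Even}. Suppose that $w$ is odd. Since $w > \frac23(w+3s+1)$, King's theorem gives a maximal independent set $I$ meeting every $K_w$. Then $G - I$ has maximum degree at most $(w-1)+3s$ and clique number at most $w-1$. As $w - 1 \geq 6s+2 \geq 5s+3$, Theorem \ref{Even} colors $G - I$ with $w-1+2s$ colors. Use one more color on $I$.
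\end{proof}

\begin{cor}\label{LargeCliques}
Every graph with $\omega > \frac23(\Delta+1)$ satisfies $\chi \leq \frac23(\Delta+1) + \frac13\omega$.
\end{cor}
\begin{proof}
Put $m = \Delta + 1 - \omega$, so that $\omega > 2m$. We must show that $\chi \leq \omega + \floor{2m/3}$. This is trivial for $m = 0$. Otherwise write $m = 3s+1+r$ with $s \geq 0$ and $r \in \{0,1,2\}$. Then $\floor{2m/3} = 2s+r$ and $\omega \geq 6s+3$. Delete $r$ maximal independent sets in succession. What remains has maximum degree at most $\omega + 3s$, so Corollary \ref{AnyParity} colors it with $\omega + 2s$ colors.
\end{proof}

Taking $s = 2$ and $w = \Delta - 6$ in Theorem \ref{Even} and Corollary \ref{AnyParity} shows that $\omega \leq \Delta - 6$ implies $\chi \leq \Delta - 2$ for all $\Delta \geq 20$. Thus Conjecture \ref{ReedOne} holds when $\omega = \Delta - 6 \geq 14$.

We turn to maximum degree seven. Here the count above is too weak, and we need the conclusion of Lemma \ref{Loose} for $i = 0$ as well.

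\begin{thm}\label{Seven}
Every graph with $\Delta \leq 7$ and no $K_5$ is $6$-colorable.
\end{thm}
\begin{proof}
Apply Section \ref{Part} with $t = 2$ and $s = 1$. There are three parts, and we may assume that $C$ belongs to $V_3$. In any state at most one part is loose, and a loose part contains exactly three neighbors of the hole. By \eqref{Counts}, the numbers $\delta_i = 2 - n_i - n_{i+1}$ are nonnegative and $\sum_i n_i \geq h-1$. Hence
\begin{equation}\label{Defect}
\sum_i \delta_i \leq 2.
\end{equation}

First, we cannot have $(n_{i-1}, n_i, n_{i+1}) = (0,1,0)$. Indeed, this gives $\delta_{i-1} = \delta_i = 1$, so all other $\delta_l$ vanish. Then $n_{i+1}, n_{i+2}, \ldots, n_{i+h-1}$ alternate $0, 2, 0, 2, \ldots$, and $n_{i-1} = 2$ because $h$ is odd, a contradiction.

We claim that for every $i$, each twin of $a_i$ lies in a part that is loose at both $a_{i-1}$ and $a_{i+1}$. Suppose not. By symmetry, we may assume that a twin $y$ of $a_i$ lies in $V_1$ and that $V_1$ is tight at $a_{i+1}$. Then $y$ is an end of a target $K = C' - x$ of $\sigma_{a_{i+1}}$, with $C' \in \fancy{C}$ on side $i$.

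By Lemma \ref{Extra} we have $x \neq a_i$, so $x \notin C$. The vertex $x$ is adjacent to both ends of $K$, so $x \notin V_1$. Since $a_{i+1} \in L(C')$ and $p_{C'}(a_{i+1}) = x$, Lemma \ref{BlowUp} shows that $x$ is adjacent to $a_{i+1}$. As the neighbors of $a_{i+1}$ in $V_3$ lie on $C$, we get $x \notin V_3$. Hence $x \in V_2$, and $x$ lies in a cell $K'$ on side $i$.

Rotate $K + a_{i+1}$ so that $y$ becomes the hole. By Lemma \ref{Extra}, $y$ now has three neighbors in $V_3$. So $V_2$ is tight, and its target contains the neighbor $x$ of $y$. We have shown that
\begin{equation}\label{Trapped}
x \in V_2, \text{ and every neighbor of $y$ in $V_2$ lies in the cell containing $x$.}
\end{equation}
A twin of $a_{i-1}$ or $a_{i+1}$ would be a neighbor of $y$ in $V_2$ lying in a cell that is not on side $i$. So $n_{i-1} = n_{i+1} = 0$, and therefore $n_i = 2$. Let $y'$ be the other twin of $a_i$. It is adjacent to $y$, $a_{i-1}$ and $a_{i+1}$.

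Suppose that $y' \in V_1$. Then $y'$ is the other end of the induced path $K$, and so $K = \{y, y'\}$. The vertex $a_{i-1}$ has at most one further neighbor in $V_1$. After flipping $K$ if necessary, $y$ is the only neighbor of $a_{i-1}$ with its color. This contradicts Lemma \ref{Chase}.

Thus $y' \in V_2$, and $y' \in K'$ by \eqref{Trapped}. Lemma \ref{Chase} shows that $V_1$ is not tight at $a_{i-1}$, so $V_2$ is. Write $K' = C'' - x'$ with $C'' \in \fancy{C}$. The proof of \eqref{Trapped} now applies to $y'$ and $a_{i-1}$, with $V_1$ and $V_2$ interchanged. It shows that $x' \in V_1$ and that the neighbor $y$ of $y'$ lies in the cell containing $x'$. That is, $x' \in K$. But now $x$ and $x'$ are two distinct vertices on both $C'$ and $C''$. These cycles are distinct, since they belong to different parts, so this is impossible. The claim follows.

By the claim, for every $l$ all twins of $a_{l-1}$ and of $a_{l+1}$ lie in the one part that is loose at $a_l$. In particular, if $n_i > 0$, then the twins of $a_i$ lie in a single part $V_{\gamma(i)}$ with $\gamma(i) \in \{1,2\}$. We have the following.
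\begin{enumerate}
\item[(i)] If $n_i, n_{i+1} > 0$, then $\gamma(i) \neq \gamma(i+1)$.
\item[(ii)] If $n_{l-1}, n_{l+1} > 0$, then $\gamma(l-1) = \gamma(l+1)$ and $n_{l-1} + n_{l+1} \leq 3$.
\end{enumerate}

Consider the cyclic sequence $n_0, \ldots, n_{h-1}$. By (ii), it does not contain $2,0,2$. If no term is $1$, then $(h-1)/2 \geq 2$ terms equal $2$, no two of them consecutive, and so $2,0,2$ does occur. If all terms are $1$, then (i) gives a proper $2$-coloring of an odd cycle.

So the sequence has a maximal run of $1$'s with a $0$ next to each end. The two ends of the run use up all of \eqref{Defect}. Hence the rest of the sequence alternates $0, 2, \ldots, 0$, and it must be either $0$ or $0,2,0$. In both cases the run has even length, so by (i) its first and last terms have different values of $\gamma$. But (ii), applied at the one or two zeros, shows that these values are equal. This contradiction completes the proof.
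\end{proof}

\begin{cor}\label{TopCase}
If $\chi(G) \geq \Delta(G)$ and $\Delta(G) \notin \{5,6,8\}$, then $\omega(G) \geq \Delta(G) - 2$.
\end{cor}
\begin{proof}
This is trivial for $\Delta \leq 4$. Use Theorem \ref{Seven} for $\Delta = 7$ and Theorem \ref{BK} for $\Delta \geq 9$.
\end{proof}

\begin{question}
Does Corollary \ref{TopCase} also hold for $\Delta \in \{5,6,8\}$? For $\Delta = 5$ only one part is guaranteed to be tight, so the construction may stop after a single cycle. For $\Delta = 6$ and $\Delta = 8$, one of the $\Delta - 1$ colors is left without a partner. In each case it seems necessary to move the hole through a part that is loose, or through the unpaired color.
\end{question}

\begin{thebibliography}{99}
\bibitem{bk} O. V. Borodin and A. V. Kostochka, \emph{On an upper bound of a graph's chromatic number, depending on the graph's degree and density}, J. Combin. Theory Ser. B \textbf{23} (1977), 247--250.
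\bibitem{brooks} R. L. Brooks, \emph{On colouring the nodes of a network}, Proc. Cambridge Philos. Soc. \textbf{37} (1941), 194--197.
\bibitem{catlin} P. A. Catlin, \emph{Another bound on the chromatic number of a graph}, Discrete Math. \textbf{24} (1978), 1--6.
\bibitem{cr} D. W. Cranston and L. Rabern, \emph{Graphs with $\chi = \Delta$ have big cliques}, SIAM J. Discrete Math. \textbf{29} (2015), 1792--1814.
\bibitem{gg} R. E. Greenwood and A. M. Gleason, \emph{Combinatorial relations and chromatic graphs}, Canad. J. Math. \textbf{7} (1955), 1--7.
\bibitem{king} A. D. King, \emph{Hitting all maximum cliques with a stable set using lopsided independent transversals}, J. Graph Theory \textbf{67} (2011), 300--305.
\bibitem{lovasz} L. Lov\'asz, \emph{On decomposition of graphs}, Studia Sci. Math. Hungar. \textbf{1} (1966), 237--238.
\bibitem{mozhan} N. N. Mozhan, \emph{Chromatic number of graphs with a density that does not exceed two-thirds of the maximal degree}, Metody Diskret. Analiz. \textbf{39} (1983), 52--65.
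\bibitem{ma} T. Murff and X. D. Arsiwalla, \emph{Palette orders, a local Reed-type inequality, and the Berge--F\"uredi bound}, arXiv:2612.39835.
\bibitem{rv} B. Rabern and C. Vlessis, \emph{A partition proof of the Borodin--Kostochka conjecture}, arXiv:2612.39535.
\bibitem{rabern} L. Rabern, \emph{Partitioning and coloring with degree constraints}, arXiv:1202.5855.
\bibitem{reed} B. Reed, \emph{$\omega$, $\Delta$, and $\chi$}, J. Graph Theory \textbf{27} (1998), 177--212.
\bibitem{wang} H. Wang, \emph{A proof of the Borodin--Kostochka conjecture}, arXiv:2612.33470.
\end{thebibliography}

\end{document}
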